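\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\eps{\varepsilon}
\def\BB{\dot{B}}
\def\BMO{\operatorname{BMO}}
\def\avg{\operatorname{Avg}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Nonlinear approximation in the uniform norm]
{Nonlinear spline and rational approximation in the uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the error of best uniform $n$-term approximation of an arbitrary
function in $C_0(\RR^d)$ from a hierarchy of B-splines, up to constant factors
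in the error and in $n$. It is given by the local errors of the function on $n$
disjoint annuli. This leads to explicit descriptions of the uniform
approximation spaces of splines, wavelets and, on the line, rational functions.
They cover every power rate, including the rates $n^{-\gamma}$, $\gamma\le1$,
which Besov spaces do not describe. On the line, uniform approximation is shown
to split into approximation in $\BMO$ and approximation by discontinuous
piecewise polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The uniform norm is the difficult endpoint of nonlinear approximation.
In $L^p$, $1<p<\infty$, the rates of approximation by splines, wavelets and
rational functions are governed by Besov spaces, see \cite{D}.
This remains true for $p=\infty$ if $L^\infty$ is replaced by $\BMO$, as shown by
Peller \cite{Pe} for rational functions and by Ivanov and Petrushev \cite{IP} for
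hierarchies of B-splines on $\RR$. In the uniform norm itself the Besov scale
describes only the rates $n^{-\gamma}$ with $\gamma>1$. The Besov spaces that
correspond to $\gamma<1$ contain unbounded functions.
Here we treat the uniform norm at all rates and for individual functions.

Let $\cdots\subset V_{-1}\subset V_0\subset V_1\subset\cdots$ be nested spline
spaces on $\RR^d$, spanned by B-splines or by Courant elements.
Let $\Sigma_n$ consist of the linear combinations of $n$ of these functions,
taken from arbitrary levels, and put
\[
\sigma_n(f):=\inf_{g\in\Sigma_n}\|f-g\|_\infty .
\]
By an \emph{annulus} we mean a set
\begin{equation}\label{annulus}
A=A(a,s,t):=\{x\in\RR^d: s\le|x-a|<t\},\qquad t>0,\quad 0\le s\le t/2 .
\end{equation}
Let $E(f,A)$ be the error of best uniform approximation of $f$ on $A$ from the
single space $V_m$ whose mesh size is comparable to $t$. Define
\begin{equation}\label{def-rho}
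\rho_n(f):=\sup\Big\{\min_{0\le i\le n}E(f,A_i):
A_0,\dots,A_n\ \text{pairwise disjoint annuli}\Big\}.
\end{equation}
Our principal result (Theorems~\ref{thm:direct} and \ref{thm:inverse}) is that for
\emph{every} $f\in C_0(\RR^d)$ and \emph{every} $n\ge0$
\begin{equation}\label{main}
\sigma_{cn}(f)\le c\rho_n(f)
\qquad\text{and}\qquad
\rho_{6^dn}(f)\le\sigma_n(f).
\end{equation}
Thus disjoint annuli with large local errors are the only obstruction to
uniform $n$-term approximation.

The main application is to the classical problem of describing the functions with
a given rate of best uniform rational approximation $R_n(f)$.
Let $\rho_n^k(f)$ be defined as in \eqref{def-rho}, with local approximation by
polynomials of degree less than $k$. We prove (Theorem~\ref{thm:rat}) that for
$f\in C_0(\RR)$ and $0<\gamma<k$
\begin{equation}\label{main-rat}
R_n(f)=O(n^{-\gamma})\iff \rho_n^k(f)=O(n^{-\gamma}),
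\end{equation}
and that the same holds for all the usual approximation spaces.
For $\gamma<1$ this reads as follows: \emph{$R_n(f)=O(n^{-\gamma})$ if and only if
among any $n$ disjoint annuli there is one on which the oscillation of $f$ is at
most $Cn^{-\gamma}$.} On the line an annulus is an interval or a pair of intervals.
With intervals alone one obtains Kahane's criterion \cite{K} for approximation by
step functions.

Estimates \eqref{main} also identify what is lost in passing from $L^\infty$ to
$\BMO$. If $S_n^r(f)$ is the uniform error of approximation by discontinuous
piecewise polynomials of the same order $r$ as the splines, with $n$ free knots,
then (Theorem~\ref{thm:split})
\[
\sigma_{cn}(f)\le c\big(\sigma_n(f)_{\BMO}+S_n^r(f)\big),
\]
and each term on the right is also a lower bound, up to constants.
From this we obtain Peller's theorem for the uniform norm
(Corollary~\ref{cor:peller}): for $1<p<\infty$,
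\[
\sum_nR_n(f)^p<\infty\iff
f\in\BB^{1/p}_{pp}(\RR)\quad\text{and}\quad\sum_nS_n^1(f)^p<\infty .
\]
We also obtain a two-sided estimate for $R_n(f)$ that holds at any rate of decay
(Theorem~\ref{thm:near-best}). In dimensions $d\ge2$ we get the limiting estimate
$\sigma_n(f)\le cn^{-1}\|\nabla^df\|_1$ (Theorem~\ref{thm:sobolev}).

Jackson and Bernstein estimates in the uniform norm are due to DeVore, Petrushev
and Yu \cite{DPY} and Dahmen and Petrushev \cite{DahP} for splines, and to
Pekarskii \cite{Pk2} for rational functions. They settle the case $\gamma>1$.
For $\gamma\le1$ they lead to interpolation spaces between $C_0$ and a Besov space,
and such spaces were investigated by Netrusov \cite{N1,N2}.
Variations over intervals and cubes are the traditional tool for discontinuous
piecewise polynomials, see \cite{K,Br}. Rings appear in nonlinear approximation in
\cite{CDPX,Br}, and families of disjoint annuli appear in spectral theory in
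\cite{GNY}.

\smallskip
\noindent
{\bf Outline.}
Section~\ref{sec:prelim} contains the setting and the known results that we use.
The results on splines and wavelets are stated in Section~\ref{sec:spline}, and
those on rational functions in Section~\ref{sec:rational}.
Section~\ref{sec:comparison} compares them with approximation in $\BMO$ and with
earlier work. The direct estimate is proved in Section~\ref{sec:direct}, and the
other theorems in Sections~\ref{sec:proofs-spline} and \ref{sec:proofs-line}.
Two auxiliary lemmas are proved in the appendix.

\smallskip
\noindent
{\bf Notation.}
Functions are complex-valued. $C_0=C_0(\RR^d)$ is the space of continuous functions
tending to zero at infinity, and $\Pi_k$ is the space of polynomials of total degree
less than $k$. Open and closed balls are written $B(a,t)$ and $\overline B(a,t)$,
with $\overline B(a,0)=\{a\}$, and $|H|$ is the Lebesgue measure of $H$.
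Constants $c$ do not depend on $f$ or $n$ and may change from line to line;
in subscripts they are integers. We write $a\sim b$ if $c^{-1}a\le b\le ca$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multilevel systems}\label{subsec:systems}

For each $m\in\ZZ$ let $\{\varphi_\theta:\theta\in\Theta_m\}$ be a family of
continuous compactly supported functions on $\RR^d$. The letter $\theta$ also
denotes the support of $\varphi_\theta$. We let $\Theta$ be the disjoint union of
the levels $\Theta_m$, and $V_m$ the space of all sums
$\sum_{\theta\in\Theta_m}b_\theta\varphi_\theta$.

\begin{defn}\label{def:system}
The system $\{\varphi_\theta\}$ is \emph{regular} if there are numbers $h_m>0$ and
constants $0<\kappa_0\le\kappa_1<1$, $\delta>0$, $M\ge1$ such that for all $m$:

$(a)$ $\kappa_0h_m\le h_{m+1}\le\kappa_1h_m$, the sets $\theta\in\Theta_m$ have
diameter at most $h_m$, and each ball of radius $h_m$ meets at most $M$ of them.

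$(b)$ $\varphi_\theta\ge0$, $\sum_{\theta\in\Theta_m}\varphi_\theta=1$, and
$\varphi_\theta=\sum_{\eta\in\Theta_{m+1}}a_{\theta\eta}\varphi_\eta$ with
$a_{\theta\eta}\ge0$ for $\theta\in\Theta_m$.

$(c)$ If $v=\sum_{\theta\in\Theta_m}b_\theta\varphi_\theta$ and $|H|\le\delta h_m^d$,
then $|b_\theta|\le M\sup_{\theta\setminus H}|v|$ for all $\theta\in\Theta_m$.
\end{defn}

The main example is given by the \emph{B-splines of order $r\ge2$} (degree $r-1$)
over a regular multilevel partition of $\RR$ in the sense of \cite{IP}.
This is a nested sequence of partitions in which the intervals of each level have
comparable lengths and each interval has between $2$ and $M_0$ children.
For $d>1$ we take tensor products, with the same partition in every variable.
Condition (b) follows from knot insertion. For (c), the de Boor--Fix formula
\cite[Chapter 5]{DL} bounds $|b_\theta|$ by a constant times the maximum of $|v|$ on
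any one cell of $\theta$. There $v$ is a polynomial, so this maximum is comparable
to the supremum over any subset of at least half the measure.
A second example is given by the Courant elements over nested, shape regular,
quasi-uniform triangulations whose mesh sizes decrease geometrically.

By (c) the coefficients are unique. For $\theta\in\Theta_m$ and $v\in V_m$ we denote
them by $b_\theta(v)$. By (b) we have $V_m\subset V_{m+1}$, and for
$\eta\in\Theta_{m+1}$ and $v\in V_m$
\begin{equation}\label{convex}
b_\eta(v)=\sum_{\theta\in\Theta_m}a_{\theta\eta}b_\theta(v),\qquad
\sum_{\theta\in\Theta_m}a_{\theta\eta}=1,\qquad
a_{\theta\eta}>0\ \Longrightarrow\ \eta\subset\theta .
\end{equation}

\subsection{Local approximation on annuli}\label{subsec:annuli}

We call $t$ the \emph{radius} of the annulus $A=A(a,s,t)$ in \eqref{annulus}.
Its \emph{level} $\ell(A)$ is the integer $\ell$ with $h_{\ell+1}<t\le h_\ell$. Set
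\[
E(f,A):=\inf_{v\in V_{\ell(A)}}\sup_A|f-v|,\qquad
E_k(f,A):=\inf_{P\in\Pi_k}\sup_A|f-P| .
\]
The numbers $\rho_n(f)$ and $\rho_n^k(f)$, $n\ge0$, are defined by \eqref{def-rho}
with $E$ and $E_k$, respectively. Equivalently, $\rho_n(f)$ is the least $\eps\ge0$
such that every disjoint family of annuli has at most $n$ members with
$E(f,A)>\eps$. It follows that
\[
\rho_0(f)\le\|f\|_\infty,\qquad \rho_{n+\nu}(f+g)\le\rho_n(f)+\rho_\nu(g),
\]
and the same holds for $\rho^k_n$.

We say that $\theta\in\Theta_m$ \emph{touches} $A(a,s,t)$ if it meets this annulus
and $h_m<t$. If $\theta$ does not touch $A$, then either $\varphi_\theta=0$ on $A$ or
$\varphi_\theta\in V_{\ell(A)}$. In both cases $E(\varphi_\theta,A)=0$.

\begin{lem}\label{lem:touch}
A set of diameter at most $h$ meets at most $6^d$ pairwise disjoint annuli of radius
at least $h$. In particular, each $\theta$ touches at most $6^d$ members of a disjoint
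family of annuli.
\end{lem}

\begin{proof}
Let $y$ be a point of the set that lies in $A(a,s,t)$, $t\ge h$.
Since $t-s\ge h/2$, the annulus contains an open ball of radius $h/4$ whose center is
within $h/4$ of $y$. These balls are disjoint, and they all lie in one ball of radius
$3h/2$.
\end{proof}

\subsection{Approximation spaces}\label{subsec:app-spaces}

For $\gamma>0$, $0<q\le\infty$ and a nonincreasing nonnegative sequence
$\{a_n\}_{n\ge0}$ put
\[
\|\{a_n\}\|_{\gamma,q}:=
\Big(\sum_{n\ge0}\big[(n+1)^\gamma a_n\big]^q\frac1{n+1}\Big)^{1/q},
\]
with a supremum when $q=\infty$. An approximation space consists of the functions
whose sequence of errors has this quasi-norm finite.
The next lemma is of a standard type. Its proof is given in \S\ref{app:compare}.

\begin{lem}\label{lem:compare}
Let $X$ be a normed space and let $\cG_n\subset X$ be increasing sets with
$\cG_0=\{0\}$ and $\cG_n\pm\cG_\nu\subset\cG_{n+\nu}$. Put
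$e_n(f):=\dist_X(f,\cG_n)$. Let $e_n'$ be nonnegative functionals on $X$,
nonincreasing in $n$, with $e_0'(f)\le\|f\|_X$ and
$e'_{n+\nu}(f+g)\le e'_n(f)+e'_\nu(g)$. Assume that
\[
e'_\nu(g)\le c(n/\nu)^\alpha\|g\|_X,\qquad g\in\cG_n,\quad \nu\ge n\ge1 .
\]
Then $\|\{e_n'(f)\}\|_{\gamma,q}\le c\|\{e_n(f)\}\|_{\gamma,q}$ for $0<\gamma<\alpha$
and $0<q\le\infty$.
\end{lem}

\subsection{Known estimates on the line}\label{subsec:known}

Let $d=1$. We use the seminorm
\[
\|f\|_{\BMO}:=\sup_J\frac1{|J|}\int_J|f-\avg_Jf|\le2\|f\|_\infty ,
\]
where $J$ runs over all bounded intervals. It is a norm on $C_0(\RR)$.
Let $\cR_n$ be the set of rational functions of degree at most $n$ that belong to
$C_0(\RR)$, and let $R_n(f)$ be the uniform distance from $f$ to $\cR_n$.
The distances from $f$ to $\Sigma_n$ and $\cR_n$ in $\BMO$ are denoted by
$\sigma_n(f)_{\BMO}$ and $R_n(f)_{\BMO}$.
Let $S_n^k(f)$ be the $L^\infty$ distance from $f$ to the set of all, possibly
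discontinuous, piecewise polynomials of degree less than $k$ with at most $n$
breakpoints. We abbreviate the homogeneous Besov space
$\BB^{1/\tau}_{\tau\tau}(\RR)$ to $\BB_\tau$.

\begin{thm}\label{thm:known}
Let $0<\tau\le1$ and $n\ge1$, and let $\Sigma_n$ be generated by the dyadic B-splines
of order $r>1/\tau$.

$(a)$ If $g\in\Sigma_n$ or $g\in\cR_n$, then
$\|g\|_{\BB_\tau}\le cn^{1/\tau}\|g\|_{\BMO}$.

$(b)$ If $f\in C_0\cap\BB_\tau$, then
$\sigma_n(f)+R_n(f)\le cn^{-1/\tau}\|f\|_{\BB_\tau}$.

$(c)$ If $0<p<\infty$ and $f\in C_0$, then $\sum_nR_n(f)_{\BMO}^p<\infty$ if and only
if $f\in\BB_p$.
\end{thm}

For splines, (a) is \cite[Theorem 4.2]{IP}, and (b) goes back to \cite{DPY}, see
\cite[Theorem 5.1]{IP}. For $r>1/\tau$ the spaces used in \cite{IP} are the classical
ones, by the B-spline decompositions in \cite[Theorem 3.9]{IP} and \cite{DP}.
For rational functions, (a) and (c) are due to Peller, Semmes and Pekarskii
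\cite{Pe,Se,Pk1}, and (b) is due to Pekarskii \cite{Pk2}.
The rational estimates are often stated on the circle. The Cayley transform, which
preserves $\BMO$ and $\BB_\tau$, carries them to the line, see \cite[Chapter 6]{Pe}.
Theorem~\ref{thm:known} is used only for the results on rational functions.

\section{Nonlinear spline approximation in the uniform norm}\label{sec:spline}

Let $\{\varphi_\theta\}$ be any regular system on $\RR^d$, $d\ge1$.
The following two estimates are the main results of the article.

\begin{thm}\label{thm:direct} {\bf [Direct estimate]}
There is an integer $c$, depending only on $d$ and the constants in
Definition~\ref{def:system}, such that
\[
\sigma_{cn}(f)\le(2M+1)\rho_n(f),\qquad f\in C_0(\RR^d),\quad n\ge0 .
\]
\end{thm}

\begin{thm}\label{thm:inverse} {\bf [Inverse estimate]}
For $f\in C_0(\RR^d)$ and $n\ge0$ we have
\[
\rho_{6^dn}(f)\le\sigma_n(f).
\]
\end{thm}

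\begin{proof}
Let $g\in\Sigma_n$. By Lemma~\ref{lem:touch}, among any $6^dn+1$ disjoint annuli there
is one, say $A$, that is touched by no term of $g$. Then $E(g,A)=0$, and so
$E(f,A)\le\|f-g\|_\infty$.
\end{proof}

Consequently $\|\{\sigma_n(f)\}\|_{\gamma,q}\sim\|\{\rho_n(f)\}\|_{\gamma,q}$ for all
$\gamma$ and $q$. We next give a description that does not refer to the spline spaces
and that applies to wavelets as well.

By \emph{wavelets of order $k'$} we mean a compactly supported orthogonal dyadic
wavelet basis of $L^2(\RR^d)$ whose elements are of class $C^{k'}$ and are orthogonal
to $\Pi_{k'}$. Let $\cW_n$ be the set of their $n$-term linear combinations, and let
$w_n(f)$ be the uniform distance from $f$ to $\cW_n$.

\begin{thm}\label{thm:spaces}
Let $k\in\NN$, $0<\gamma<k/d$ and $0<q\le\infty$. For B-splines of order $r>k$ and
wavelets of order $k'\ge\max\{k,d+1\}$,
\[
\|\{\sigma_n(f)\}\|_{\gamma,q}\sim\|\{\rho_n^k(f)\}\|_{\gamma,q}
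\sim\|\{w_n(f)\}\|_{\gamma,q},\qquad f\in C_0(\RR^d).
\]
\end{thm}

Annuli are connected when $d\ge2$. This gives the following limiting estimate for the
Sobolev space $W_1^d(\RR^d)\subset C_0(\RR^d)$.

\begin{thm}\label{thm:sobolev}
Let $d\ge2$ and assume that $\Pi_d\subset V_m$ for all $m$. Then
\[
\sigma_n(f)\le cn^{-1}\|\nabla^df\|_1,\qquad f\in W_1^d(\RR^d),\quad n\ge1 .
\]
The same estimate holds for $w_n(f)$ if the wavelets have order $k'>d$.
\end{thm}

\section{Rational approximation in the uniform norm}\label{sec:rational}

In this section $d=1$. The first theorem gives two descriptions of the uniform
rational approximation spaces.

\begin{thm}\label{thm:rat}
Let $k\in\NN$, $0<\gamma<k$ and $0<q\le\infty$. Then for $f\in C_0(\RR)$
\[
\|\{R_n(f)\}\|_{\gamma,q}\sim\|\{\rho_n^k(f)\}\|_{\gamma,q}
\sim\|\{R_n(f)_{\BMO}\}\|_{\gamma,q}+\|\{S_n^k(f)\}\|_{\gamma,q}.
\]
\end{thm}

Taking $q=1/\gamma=p$ and using Theorem~\ref{thm:known}(c), we obtain the following.

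\begin{cor}\label{cor:peller}
Let $1\le p<\infty$. Put $k=1$ if $p>1$, and $k=2$ if $p=1$. For $f\in C_0(\RR)$ we have
$\sum_nR_n(f)^p<\infty$ if and only if $f\in\BB_{pp}^{1/p}(\RR)$ and
$\sum_nS_n^k(f)^p<\infty$.
\end{cor}

The next estimate concerns individual functions and involves no assumption on the
rate of decay.

\begin{thm}\label{thm:near-best}
Let $f\in C_0(\RR)$ and $1\le\nu\le n$. Let $R\in\cR_n$ satisfy
$\|f-R\|_{\BMO}\le2R_n(f)_{\BMO}$, and put
\[
\Delta:=\|f-R\|_{\BMO}+S_\nu^1(f-R).
\]
Then, with an absolute constant $c$,
\[
c^{-1}R_{n+\nu}(f)\le\Delta\le c\,\frac n\nu\,R_n(f).
\]
\end{thm}

Thus best uniform rational approximation reduces, up to constants, to two problems
whose solutions are classical. The first is rational approximation in $\BMO$, which is
solved by the singular value decomposition of Hankel operators \cite{AAK,Pe}. The
second is approximation of the remainder by step functions \cite{K}. The use of the
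Hankel approximant as a first step is familiar from the Carath\'eodory--Fej\'er
method \cite{TG}.

\begin{rem}\label{rem:interval}
These results carry over to the circle by the Cayley transform, and to an interval as
follows. For $f\in C[-1,1]$ put $F(x):=f\big(\frac{1-x^2}{1+x^2}\big)-f(-1)$. Let
$R_n(f;[-1,1])$ be the error of best uniform approximation on $[-1,1]$ by rational
functions of degree at most $n$. Then
\[
\tfrac12R_{2n}(F)\le R_n(f;[-1,1])\le R_n(F).
\]
The first inequality follows by substitution and subtraction of the value at infinity.
The second follows by taking the even part of an approximant to $F$.
\end{rem}

\section{Comparison with approximation in $\BMO$ and with earlier results}
\label{sec:comparison}

\subsection{Comparison with approximation in $\BMO$}

In the setting of \cite{IP} the relation between the two norms is as follows.

\begin{thm}\label{thm:split}
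Let $\Sigma_n$ be generated by the B-splines of order $r\ge2$ over a regular multilevel
partition of $\RR$. Then for $f\in C_0(\RR)$ and $n\ge0$
\begin{equation}\label{split}
\sigma_{cn}(f)\le c\big(\sigma_n(f)_{\BMO}+S_n^r(f)\big).
\end{equation}
Conversely, $\sigma_n(f)_{\BMO}\le2\sigma_n(f)$ and $S^r_{(r+1)n}(f)\le\sigma_n(f)$.
\end{thm}

Hence each uniform approximation space is the intersection of the $\BMO$
approximation space characterized in \cite[Theorem 4.4]{IP} with the corresponding
space for free knots. For $\gamma<1$ neither condition can be omitted, here or in
Theorem~\ref{thm:rat}. This is shown by two examples.

(1) Let $f$ be odd, absolutely continuous, nondecreasing on $[0,1]$ and zero on
$[2,\infty)$. Then $S_n^1(f)=O(1/n)$. The annuli $A(0,2^{-j-1},2^{-j})$ give
$\rho_n^1(f)\ge f(2^{-n-1})$, which can tend to zero arbitrarily slowly. This example
also shows that Theorem~\ref{thm:sobolev} fails for $d=1$.

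(2) Let $1<p<1/\gamma$. There are continuous functions $u_j\ge0$ supported in
$(2j,2j+1)$ with $\max u_j=1$ and $\|u_j\|_{\BB_p}\le2^{-j}$. Indeed, if $\varphi$ is
a smooth bump with $\varphi(0)=\max\varphi=1$, then
$N^{-1}\sum_{i=1}^N\varphi(2^ix)$ has norm $O(N^{1/p-1})$ in $\BB_p$.
For any sequence $a_j\downarrow0$ the function $f=\sum_{j\ge0}a_ju_j$ belongs to
$C_0\cap\BB_p$, while $\rho_n^1(f)\ge a_n/2$.

\subsection{Comparison with earlier results in the uniform norm}

(1) Let $f=\sum c_\theta\varphi_\theta$ and $0<\tau\le1$. For disjoint annuli,
Lemma~\ref{lem:touch} gives $\sum_iE(f,A_i)^\tau\le6^d\sum|c_\theta|^\tau$.
So Theorem~\ref{thm:direct} contains the Jackson estimate of \cite{DPY}.
The push-the-error algorithm of \cite{DahP} attains all rates of best $n$-term
approximation. Estimates \eqref{main} determine the error itself in terms of $f$.

(2) The space $W_1^d$ is strictly larger than the Besov space $B^d_{11}$, for which the
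rate $n^{-1}$ follows from \cite{DPY}. For discontinuous piecewise polynomials,
limiting estimates of the kind in Theorem~\ref{thm:sobolev} are proved in
\cite{CDPX,Br}.

(3) For $\gamma>1$ the uniform rational approximation spaces were found by Pekarskii
\cite{Pk2}. In \cite{Pk3} he relates rational approximation to the uniform piecewise
polynomial approximation of both $f$ and its conjugate function. In
Theorem~\ref{thm:rat} the conjugate function need not be bounded.

(4) Theorems~\ref{thm:spaces} and \ref{thm:rat} can be read as descriptions of
interpolation spaces between $C_0$ and a Besov space, which are the subject of
Netrusov's papers \cite{N1,N2}. To our knowledge the criteria given here are new.
However, we have not been able to consult these two papers, and we claim no priority
over them for statements that concern only the interpolation spaces.
Theorems~\ref{thm:direct}, \ref{thm:near-best} and \ref{thm:split} are of a different
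kind, since they concern each $f$ and each $n$.

\section{Proof of Theorem~\ref{thm:direct}}\label{sec:direct}

We first find a finite set of points that records where, and at what scales, $f$ is far
from a spline. We then assemble local approximants into a spline whose number of terms
is proportional to the number of points.

Given a finite set $Z\subset\RR^d$, we call the annulus $A(a,s,t)$ \emph{$Z$-free} if
\[
Z\cap B(a,5t)\subset\overline B(a,s/3).
\]

\subsection{Selection of the points}

\begin{lem}\label{lem:free}
Let $y,y'\in Z$ and $0<\varrho:=|y-y'|<2t$. Then $B(y,\varrho)$ does not meet any
$Z$-free annulus of radius $t$.
\end{lem}

\begin{proof}
Suppose that it meets the $Z$-free annulus $A(a,s,t)$. Then $|y-a|<3t$ and
$|y'-a|<5t$, so $y,y'\in\overline B(a,s/3)$. Hence $\varrho\le2s/3$ and
$B(y,\varrho)\subset B(a,s)$, which is a contradiction.
\end{proof}

The next lemma uses the greedy argument familiar from Gallai's theorem on piercing
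families of intervals.

\begin{lem}\label{lem:select}
Let $f\in C_0$ and $\eps>\rho_n(f)$. There is a set $Z$ with $\#Z\le2n$ such that
$E(f,A)<\eps$ for every $Z$-free annulus $A$.
\end{lem}

\begin{proof}
Call $A$ \emph{bad} if $E(f,A)\ge\eps$. Since $f$ is uniformly continuous and the spaces
$V_m$ contain the constants, the radii of the bad annuli have a positive lower bound.
Choose bad annuli $A_i=A(a_i,s_i,t_i)$, $i=1,2,\dots$, as follows. Among the bad annuli
that are disjoint from $A_1,\dots,A_{i-1}$, take one whose radius is less than twice the
infimum of their radii. Since $\eps>\rho_n(f)$, the process stops after at most $n$
steps. Let $Z$ consist of the centers $a_i$ and of one point on each sphere
$|x-a_i|=t_i$.

A bad annulus $A$ of radius $t$ meets some $A_i$. For the first such $i$ it was a
competitor at step $i$, so $t_i<2t$. Since $A$ meets $B(a_i,t_i)$,
Lemma~\ref{lem:free} shows that $A$ is not $Z$-free.
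\end{proof}

\subsection{Construction of the approximant}

Theorem~\ref{thm:direct} follows from Lemma~\ref{lem:select} and the next proposition
by letting $\eps\downarrow\rho_n(f)$.

\begin{prop}\label{prop:assemble}
For every finite set $Z\subset\RR^d$ there is a set $\Lambda\subset\Theta$ with
$\#\Lambda\le c\,\#Z$ and the following property. If $f\in C_0$, $\eps>0$, and
$E(f,A)<\eps$ for every $Z$-free annulus $A$, then there is
$g=\sum_{\theta\in\Lambda}c_\theta\varphi_\theta$ with
\[
\|f-g\|_\infty\le(2M+1)\eps,\qquad |c_\theta|\le2M(\|f\|_\infty+\eps).
\]
\end{prop}

The count in Step 1 below is of the kind used for well-separated pair decompositions
\cite{CK}. The recursion in Step 3 is the truncation mechanism for hierarchical splines
\cite{GJS,SM}. Here it is applied to an index set that can skip arbitrarily many
levels.

\begin{proof}
Fix $K$ so large that $\kappa_0K\ge70$ and a ball of radius $12/(\kappa_0K^2)$ has
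measure at most $\delta/2$. Call $\theta\in\Theta_m$ \emph{active} if there are
$z,z'\in Z$ with
\[
\dist(z,\theta)\le Kh_m,\qquad \dist(z',\theta)\le Kh_m,\qquad |z-z'|\ge h_m/K .
\]
Let $\Lambda$ be the set of all active indices.

\smallskip
\emph{Step 1. The size of $\Lambda$.}
If $\#Z\le1$, then $\Lambda$ is empty. Otherwise enumerate $Z=\{z_1,z_2,\dots\}$ so that
each $z_j$, $j\ge2$, is a point of $Z$ farthest from $\{z_1,\dots,z_{j-1}\}$. Denote this
distance by $d_j$ and put $d_1:=\infty$. The sequence $\{d_j\}$ is nonincreasing. For any
$u>0$, every point of $Z$ is at distance less than $u$ from $\{z_j:d_j\ge u\}$.

Let $\theta\in\Theta_m$ be active, with points $z,z'$ as above, and take $u=h_m/(3K)$.
There are points $z_i,z_j$ with $d_i,d_j\ge u$, one within $u$ of $z$ and the other
within $u$ of $z'$. They are distinct, and we may assume that $i<j$. Then
\[
\frac{h_m}{3K}\le d_j\le|z_i-z_j|\le(2K+2)h_m,\qquad \dist(z_j,\theta)\le(K+1)h_m .
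\]
By condition (a), for a fixed $j\ge2$ these inequalities hold for a bounded number of
levels $m$, and for a bounded number of $\theta$ on each level.
Hence $\#\Lambda\le c\,\#Z$.

\smallskip
\emph{Step 2. An annulus for each point.}
Choose $m_0<m_1$ so that the levels of all active indices lie in $(m_0,m_1]$ and
\begin{equation}\label{m0}
\big|\{|f|\ge\eps\}\big|\le\tfrac12\delta h_{m_0}^d .
\end{equation}
For $x\in\RR^d$ let $\mu(x)$ be the largest $m>m_0$ such that \emph{all}
$\theta\in\Theta_m$ containing $x$ are active. Put $\mu(x):=m_0$ if there is no such $m$.
Every level covers $\RR^d$, so $\mu(x)\le m_1$. Let $\cT(x)$ be the set of all $\theta$
that contain $x$ and have level at least $\mu(x)$.

We claim that there is a $Z$-free annulus $A_x$ such that $x\in A_x$,
$\ell(A_x)\le\mu(x)$, and
\begin{equation}\label{almost}
|\theta\setminus A_x|\le\tfrac12\delta h_j^d,\qquad \theta\in\cT(x)\cap\Theta_j .
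\end{equation}

Write $\mu=\mu(x)$ and $h=h_\mu$. For each $j>\mu$ some inactive index of level $j$
contains $x$. Therefore
\begin{equation}\label{cluster}
|z-z'|<h_j/K\quad\text{for all }z,z'\in Z\cap\overline B(x,Kh_j),\quad j>\mu .
\end{equation}
If $Z\cap B(x,10h)$ is empty, take $A_x:=B(x,2h)$. This annulus is $Z$-free, has level
less than $\mu$, and contains every $\theta\in\cT(x)$.

Otherwise fix $z\in Z$ with $\varrho:=|x-z|<10h$. Let $y$ be a point of
$Z\cap B(z,60h)$ farthest from $z$, and put $D:=|y-z|$. We show that
\begin{equation}\label{hole}
3D\le\frac{6\varrho}{\kappa_0K^2}\le\frac\varrho2 .
\end{equation}
We may assume that $D>0$. Since $Kh_{\mu+1}\ge70h$, both $y$ and $z$ lie in
$\overline B(x,Kh_{\mu+1})$. Let $j>\mu$ be the largest level for which both lie in
$\overline B(x,Kh_j)$. Then $D<h_j/K$ by \eqref{cluster}, and
$\kappa_0Kh_j\le Kh_{j+1}<\varrho+D$ by maximality. Hence
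$\kappa_0K^2D<\varrho+D$. This gives \eqref{hole}, because $\kappa_0K^2\ge12$.

Take $A_x:=A(z,3D,12h)$. By \eqref{hole} this is an annulus that contains $x$. Its level
is less than $\mu$, and it is $Z$-free by the choice of $D$. Let
$\theta\in\cT(x)\cap\Theta_j$. Then $\theta\subset B(z,12h)$, so
$\theta\setminus A_x\subset B(z,3D)$. If $\theta$ meets $B(z,3D)$, then
$\varrho/2\le\varrho-3D\le h_j$, and \eqref{hole} gives $3D\le12h_j/(\kappa_0K^2)$.
Now \eqref{almost} follows from the choice of $K$. The claim is proved.

\smallskip
\emph{Step 3. Definition of $g$.}
For each $x$ choose $v_x\in V_{\ell(A_x)}\subset V_{\mu(x)}$ with $|f-v_x|\le\eps$ on
$A_x$. From condition (c), \eqref{almost} and \eqref{m0} we obtain
\begin{align}
|b_\theta(v_x)|&\le M(\|f\|_\infty+\eps), &&\theta\in\cT(x),\label{b1}\\
|b_\theta(v_x)-b_\theta(v_y)|&\le2M\eps, &&\theta\in\cT(x)\cap\cT(y),\label{b2}\\
|b_\theta(v_x)|&\le2M\eps, &&\theta\in\cT(x)\cap\Theta_{m_0}.\label{b3}
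\end{align}
The exceptional sets $H$ in these three cases are $\theta\setminus A_x$,
$\theta\setminus(A_x\cap A_y)$, and $(\theta\setminus A_x)\cup\{|f|\ge\eps\}$.

Let $\theta$ be active. If $\theta\in\cT(y)$ for some $y$, choose one such $y$ and put
$\beta_\theta:=b_\theta(v_y)$. Otherwise put $\beta_\theta:=0$. Define $g_{m_0}:=0$,
\[
g_j:=g_{j-1}+\sum_{\theta\in\Lambda\cap\Theta_j}
\big(\beta_\theta-b_\theta(g_{j-1})\big)\varphi_\theta,\qquad m_0<j\le m_1,
\]
and $g:=g_{m_1}$. Then $g_j\in V_j$, and by \eqref{convex}, for $\eta\in\Theta_j$,
\begin{equation}\label{recursion}
b_\eta(g_j)=
\begin{cases}
\beta_\eta,&\eta\text{ active},\\[2pt]
\sum_{\theta\in\Theta_{j-1}}a_{\theta\eta}b_\theta(g_{j-1}),&\eta\text{ inactive}.
\end{cases}
\end{equation}
The sum in \eqref{recursion} is a convex combination. By \eqref{b1} and induction,
$|b_\eta(g_j)|\le M(\|f\|_\infty+\eps)$ for all $\eta\in\Theta_j$. Hence
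$g=\sum_{\theta\in\Lambda}c_\theta\varphi_\theta$ with
$|c_\theta|\le2M(\|f\|_\infty+\eps)$.

\smallskip
\emph{Step 4. The error.}
Fix $x$. We prove by induction on $j=\mu(x),\dots,m_1$ that
\begin{equation}\label{maxprinc}
|b_\eta(g_j-v_x)|\le2M\eps\qquad\text{for all }\eta\in\Theta_j\text{ containing }x .
\end{equation}
If $\eta$ is active, this follows from \eqref{recursion} and \eqref{b2}.
If $\eta$ is inactive and $j=\mu(x)$, then $j=m_0$ by the definition of $\mu(x)$, and
\eqref{b3} applies. If $\eta$ is inactive and $j>\mu(x)$, then $v_x\in V_{j-1}$, and
\eqref{convex} and \eqref{recursion} give
\[
b_\eta(g_j-v_x)=\sum_{\theta\in\Theta_{j-1}}a_{\theta\eta}\,b_\theta(g_{j-1}-v_x).
\]
Every $\theta$ with $a_{\theta\eta}>0$ contains $\eta$, and hence contains $x$.
So \eqref{maxprinc} follows from the induction hypothesis.

The functions $\varphi_\eta$, $\eta\in\Theta_{m_1}$, form a nonnegative partition of
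unity. Therefore \eqref{maxprinc} with $j=m_1$ gives $|g(x)-v_x(x)|\le2M\eps$.
Since $x\in A_x$, we also have $|f(x)-v_x(x)|\le\eps$. The proof is complete.
\end{proof}

\section{Proofs of Theorems~\ref{thm:spaces} and \ref{thm:sobolev}}
\label{sec:proofs-spline}

The system $\{\varphi_\theta\}$ is redundant, so the coefficients of an element of
$\Sigma_n$ need not be controlled by its norm. The following lemma, which is close to the
Bernstein estimate of \cite{DahP}, removes this difficulty.

\begin{lem}\label{lem:coeff}
Every $g\in\Sigma_n$ has a representation $\sum c_\theta\varphi_\theta$ with at most $cn$
terms and $|c_\theta|\le2M\|g\|_\infty$.
\end{lem}

\begin{proof}
For each term $\theta\in\Theta_m$ in an $n$-term representation of $g$, put into $Z$ a
point $y\in\theta$ and a point at distance $2h_m$ from $y$. By Lemma~\ref{lem:free}, no
term touches a $Z$-free annulus. So $E(g,A)=0$ for all $Z$-free $A$. Apply
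Proposition~\ref{prop:assemble} with $f=g$ and let $\eps\to0$. The finite set $\Lambda$
does not depend on $\eps$, so the coefficients converge along a subsequence.
\end{proof}

\begin{lem}\label{lem:bumps}
Let $g\in\Sigma_n$ for B-splines of order $r>k$, or let $g\in\cW_n$ for wavelets of order
at least $k$. Then
\[
\rho_\nu^k(g)\le c(n/\nu)^{k/d}\|g\|_\infty,\qquad \nu\ge1 .
\]
\end{lem}

\begin{proof}
Assume that $\|g\|_\infty=1$, and normalize the wavelets in $L^\infty$. By
Lemma~\ref{lem:coeff}, or by orthogonality, $g=\sum_{\theta\in\Lambda}c_\theta u_\theta$
with $\#\Lambda\le cn$ and $|c_\theta|\le c$. Here the $u_\theta$ are B-splines or
wavelets. In both cases their supports $\theta$ satisfy condition (a) of
Definition~\ref{def:system}, with $h_m\sim2^{-m}$ for wavelets. Moreover
$\|\nabla^ku_\theta\|_\infty\le ch_\theta^{-k}$, where $h_\theta:=h_m$ for $\theta$ of
level $m$.

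Consider a disjoint family of annuli. By Lemma~\ref{lem:touch}, at most $cn$ of them are
touched by some $\theta\in\Lambda$. Let $A$ be one of the others, with radius $t$, and let
$\Lambda_A$ be the set of $\theta\in\Lambda$ that meet $A$. Then $h_\theta\ge t$ for
$\theta\in\Lambda_A$, and $\Lambda_A$ has at most $M$ elements on each level. By Taylor's
formula and summation of a geometric series,
\[
E_k(g,A)\le c\sum_{\theta\in\Lambda_A}(t/h_\theta)^k
\le c\max_{\theta\in\Lambda_A}(t/h_\theta)^k .
\]
Hence $E_k(g,A)^{d/k}\le c\sum_{\theta\in\Lambda_A}|A|h_\theta^{-d}$. For a fixed $\theta$,
the annuli with $\theta\in\Lambda_A$ are disjoint and lie in a ball of radius
$3h_\theta$. So the sum of $E_k(g,A)^{d/k}$ over the untouched annuli is at most $cn$.

It follows that at most $cn(1+\eps^{-d/k})$ members of the family satisfy
$E_k(g,A)>\eps$. This proves the estimate for $\nu\ge2cn$. For smaller $\nu$ it follows
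from $\rho^k_\nu(g)\le1$.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{thm:spaces}.}
(a) \emph{Splines.} Since $\Pi_k\subset V_m$, we have $\rho_n(f)\le\rho_n^k(f)$.
So Theorem~\ref{thm:direct} gives
$\|\{\sigma_n(f)\}\|_{\gamma,q}\le c\|\{\rho_n^k(f)\}\|_{\gamma,q}$.
The reverse inequality follows from Lemmas~\ref{lem:bumps} and \ref{lem:compare}.
In particular, the quasi-norms $\|\{\rho_n^k(f)\}\|_{\gamma,q}$ with $k>\gamma d$ are all
equivalent.

(b) \emph{Wavelets.} By (a) we may assume that $k=k'>d$ and that the B-splines are dyadic
of order $k+1$. Lemmas~\ref{lem:bumps} and \ref{lem:compare} give
$\|\{\rho_n^k(f)\}\|_{\gamma,q}\le c\|\{w_n(f)\}\|_{\gamma,q}$.
Fix $\tau$ with $\max\{1,\gamma\}<1/\tau<k/d$. By Lemma~\ref{lem:compare} it remains to
prove that
\begin{equation}\label{wav-goal}
w_\nu(g)\le c(n/\nu)^{1/\tau}\|g\|_\infty,\qquad g\in\Sigma_n,\quad\nu\ge1 .
\end{equation}

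Let $\psi_I$ be the wavelets normalized in $L^\infty$. For $0<p\le1$ and
$f=\sum c_I\psi_I$ write $[f]_p:=\|\{c_I\}\|_{\ell^p}$, so that $\|f\|_\infty\le[f]_1$.
If $f^N$ is the sum of the $N$ largest terms of $f$, then
\begin{equation}\label{stechkin}
[f-f^N]_1\le N^{1-1/\tau}[f]_\tau .
\end{equation}
On the level $j$ steps finer than its own, a B-spline has $O(2^{jd})$ nonzero wavelet
coefficients, each of size $O(2^{-jk})$. On the level $j$ steps coarser it has $O(1)$ of
them, each of size $O(2^{-jd})$. Since $k\tau>d$, we get $[\varphi_\theta]_\tau\le c$.
By Lemma~\ref{lem:coeff},
\begin{equation}\label{wav-bern}
[g]_\tau\le cn^{1/\tau}\|g\|_\infty,\qquad g\in\Sigma_n .
\end{equation}

Next, $\sum_iE_k(\psi_I,A_i)\le c$ for any disjoint annuli $A_i$. Indeed, let $\psi_I$
have level $m$. Its support touches at most $6^d$ of the annuli. Any other annulus that
meets the support lies in a fixed ball of radius $3h_m$ and satisfies
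$E_k(\psi_I,A_i)\le c|A_i|h_m^{-d}$, because $k\ge d$. Therefore
$\rho_n^k(f)\le c[f]_1/(n+1)$, and Theorem~\ref{thm:direct} gives
$\sigma_n(f)\le c[f]_1/(n+1)$.

Let $[f]_1\le1$ and $N=2^J$. Choose $g_j\in\Sigma_{2^j}$ with
$\|f-g_j\|_\infty\le c2^{-j}$ for $0\le j\le J$, and put $g_{-1}:=0$. Applying
\eqref{wav-bern} to $g_j-g_{j-1}$ and summing, we get $[g_J]_\tau\le cN^{1/\tau-1}$.
By \eqref{stechkin}, there is an integer $L$, independent of $f$ and $N$, such that
\[
f=G+e+f_1,\qquad G\in\cW_{LN},\qquad\|e\|_\infty\le c/N,\qquad[f_1]_1\le1/4 .
\]
Here $e=f-g_J$, and $G$ is the sum of the $LN$ largest wavelet terms of $g_J$.
Apply the same decomposition to $f_1$ with $N/2$ in place of $N$, to the new remainder
with $N/4$, and so on, $J+1$ times in all. This gives
\[
w_{2LN}(f)\le c\sum_{i=0}^J4^{-i}\,\frac{2^i}N+4^{-J-1}\le\frac cN .
\]
Hence $w_\nu(f)\le c[f]_1/\nu$ for all $\nu\ge1$. For $g\in\Sigma_n$, this and
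\eqref{stechkin} yield
\[
w_{2\nu}(g)\le w_\nu(g-g^\nu)\le c\nu^{-1/\tau}[g]_\tau .
\]
Together with \eqref{wav-bern} this proves \eqref{wav-goal}.
$\hfill\square$

\medskip

For Theorem~\ref{thm:sobolev} we need the Sobolev inequality on annuli, with a constant
that does not depend on the size of the hole. It is proved in \S\ref{app:sobolev}.

\begin{lem}\label{lem:sobolev}
If $d\ge2$ and $f\in W_1^d(\RR^d)$, then $E_d(f,A)\le c\int_A|\nabla^df|$ for every
annulus $A$, with $c=c(d)$.
\end{lem}

\noindent
{\it Proof of Theorem~\ref{thm:sobolev}.}
Summing the inequality of Lemma~\ref{lem:sobolev} over $n+1$ disjoint annuli, we get
$\rho_n^d(f)\le c\|\nabla^df\|_1/(n+1)$. The estimate for splines follows from
Theorem~\ref{thm:direct}, because $\rho_n\le\rho_n^d$. The estimate for wavelets follows
from Theorem~\ref{thm:spaces} with $k=d+1$, $\gamma=1$ and $q=\infty$, because
$\rho_n^{d+1}\le\rho_n^d$.
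$\hfill\square$

\section{Proofs of Theorems~\ref{thm:split}, \ref{thm:rat} and \ref{thm:near-best}}
\label{sec:proofs-line}

\noindent
{\it Proof of Theorem~\ref{thm:split}.}
The two converse inequalities hold because $\|\cdot\|_{\BMO}\le2\|\cdot\|_\infty$ and each
B-spline has $r+1$ knots.

To prove \eqref{split}, let $\eps>\sigma_n(f)_{\BMO}+S_n^r(f)$. Choose $g\in\Sigma_n$ with
$\|f-g\|_{\BMO}\le\eps$, and a piecewise polynomial $S$ of degree less than $r$ with at
most $n$ breakpoints and $\|f-S\|_\infty\le\eps$. Then $u:=S-g$ has at most $(r+2)n$
breakpoints, and $\|u\|_{\BMO}\le3\eps$.

Among any $(r+8)n+1$ disjoint annuli there is one, $A=A(a,s,t)$, that contains none of
these breakpoints and is touched by no term of $g$. Put $J:=(a-t,a+t)$. Each component
$J'$ of $A$ is an interval of length at least $|J|/4$, and $u$ is a polynomial on it.
Hence
\[
\sup_{J'}|u-\avg_Ju|\le\frac c{|J'|}\int_{J'}|u-\avg_Ju|\le c\|u\|_{\BMO}\le c\eps .
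\]
The constant $\avg_Ju$ is the same for both components. Since $f-g=(f-S)+u$, we get
$|f-g-\avg_Ju|\le c\eps$ on $A$. On $A$ the function $g+\avg_Ju$ coincides with an element
of $V_{\ell(A)}$. So $E(f,A)\le c\eps$, and therefore $\rho_{(r+8)n}(f)\le c\eps$.
Now \eqref{split} follows from Theorem~\ref{thm:direct}.
$\hfill\square$

\medskip
\noindent
{\it Proof of Theorem~\ref{thm:rat}.}
Fix $\tau\le1$ with $1/\tau>\gamma$, and use the dyadic B-splines of order
$r>\max\{k,1/\tau\}$. Let $X$ be $C_0(\RR)$ with either the uniform norm or the $\BMO$
norm. By Theorem~\ref{thm:known}, for $g\in\Sigma_n\cup\cR_n$ and $\nu\ge1$,
\[
\sigma_\nu(g)_X+R_\nu(g)_X\le c\nu^{-1/\tau}\|g\|_{\BB_\tau}
\le c(n/\nu)^{1/\tau}\|g\|_X .
\]
Applying Lemma~\ref{lem:compare} in both directions, we obtain
\begin{equation}\label{same}
\|\{R_n(f)_X\}\|_{\gamma,q}\sim\|\{\sigma_n(f)_X\}\|_{\gamma,q}.
\end{equation}
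For the uniform norm, \eqref{same} and Theorem~\ref{thm:spaces} give the first
equivalence.

By \eqref{split}, the inequality $S_n^r\le S_n^k$, and \eqref{same} for both norms,
\[
\|\{R_n(f)\}\|_{\gamma,q}\le
c\|\{R_n(f)_{\BMO}\}\|_{\gamma,q}+c\|\{S_n^k(f)\}\|_{\gamma,q}.
\]
For the converse, note first that $R_n(f)_{\BMO}\le2R_n(f)$. Next, a function
$g\in\Sigma_n$ vanishes outside a union of at most $(r+1)n$ bounded intervals, on each of
which it is a polynomial of degree less than $r$. Divide each of these intervals into $N$
equal parts. Markov's inequality and Taylor's formula give
$S^k_{cnN}(g)\le cN^{-k}\|g\|_\infty$. Thus $S_\nu^k(g)\le c(n/\nu)^k\|g\|_\infty$ for
$\nu\ge n$. By Lemma~\ref{lem:compare} and \eqref{same},
$\|\{S_n^k(f)\}\|_{\gamma,q}\le c\|\{R_n(f)\}\|_{\gamma,q}$.
$\hfill\square$

\medskip
\noindent
{\it Proof of Theorem~\ref{thm:near-best}.}
Put $u:=f-R$. If $\Delta=0$, then $u=0$ and there is nothing to prove. Let $\Delta>0$.
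By \eqref{split} for the dyadic B-splines of order $2$, there is $g\in\Sigma_{c\nu}$ with
$\|u-g\|_\infty\le c\Delta$. Then
$\|g\|_{\BMO}\le\|u\|_{\BMO}+2\|u-g\|_\infty\le c\Delta$.
Theorem~\ref{thm:known} with $\tau=1$ gives first $\|g\|_{\BB_1}\le c\nu\Delta$, and then
$R_\nu(g)\le c\Delta$. Hence
\[
R_{n+\nu}(f)\le\|u-g\|_\infty+R_\nu(g)\le c\Delta .
\]

For the other inequality take any $R^*\in\cR_n$ and put $\eps:=\|f-R^*\|_\infty$. Then
$\|f-R\|_{\BMO}\le4\eps$, and so $\|R^*-R\|_{\BMO}\le6\eps$. The total variation of
$R^*-R\in\cR_{2n}$ is at most $c\|R^*-R\|_{\BB_1}\le cn\eps$, by
Theorem~\ref{thm:known}(a). Dividing $\RR$ into $\nu+1$ intervals of equal variation, we
get $S_\nu^1(R^*-R)\le cn\eps/\nu$. Therefore $\Delta\le5\eps+cn\eps/\nu$. It remains to
take the infimum over $R^*$.
$\hfill\square$

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:compare}}\label{app:compare}

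Fix $\gamma<\beta<\alpha$, $J\ge0$ and $\eps>0$. Choose $g_j\in\cG_{2^j}$ with
$\|f-g_j\|_X\le e_{2^j}(f)+\eps$, and put $g_{-1}:=0$. Then
$u_j:=g_j-g_{j-1}\in\cG_{2^{j+1}}$ and
$\|u_j\|_X\le2e_{\lfloor2^{j-1}\rfloor}(f)+2\eps$. Let
\[
\nu_j:=\big\lceil2^{j+1}2^{(J-j)\beta/\alpha}\big\rceil,\qquad0\le j\le J .
\]
Since $\beta<\alpha$, we have $\sum_j\nu_j\le c_02^J$ with an integer $c_0$ independent
of $J$. By subadditivity,
$e'_{c_02^J}(f)\le\|f-g_J\|_X+\sum_je'_{\nu_j}(u_j)$. Using the hypothesis and letting
$\eps\to0$, we obtain
\[
e'_{c_02^J}(f)\le c\sum_{j=0}^{J+1}2^{-(J-j)\beta}e_{\lfloor2^{j-1}\rfloor}(f).
\]
After multiplication by $2^{J\gamma}$, the right-hand side is the convolution of
$\{2^{j\gamma}e_{\lfloor2^{j-1}\rfloor}(f)\}$ with a geometrically decreasing sequence.
Such a convolution is bounded on every $\ell^q$. The lemma follows, because both
sequences of errors are monotone and $e_0'(f)\le e_0(f)$.
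$\hfill\square$

\subsection{Proof of Lemma~\ref{lem:sobolev}}\label{app:sobolev}

The inequality is invariant under translations and dilations. So let $A=A(0,s,1)$, and put
$\eps:=\int_A|\nabla^df|$. The shell $U:=\{1/2<|x|<1\}\subset A$ is a fixed Lipschitz
domain, and it is connected because $d\ge2$. By the embedding
$W_1^d(U)\subset C(\overline U)$ and the Bramble--Hilbert lemma, there is $P\in\Pi_d$ with
$|f-P|\le c\eps$ on $U$.

Let $x\in A$, and write $x=|x|e$ with $|e|=1$. The cap
$G:=\{y:|y|<1,\ y\cdot e>s\}$ is convex, lies in $A$, and has $x$ in its closure. It
contains the ball $B_0:=B(3e/4,1/4)$, which also lies in $U$. Let $P_0\in\Pi_d$ be the
Taylor polynomial of $f$ averaged over $B_0$. Then $|f-P_0|\le c\eps$ on $\overline G$,
with $c=c(d)$, by \cite[\S4.3]{BS}. Hence $|P-P_0|\le c\eps$ on $B_0$, and therefore on
the whole unit ball. Consequently $|f(x)-P(x)|\le c\eps$.
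$\hfill\square$

\end{document}
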